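\documentclass[11pt,letterpaper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,enumitem}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\mO}{\mathcal{O}}
\newcommand{\mE}{\mathcal{E}}
\newcommand{\mF}{\mathcal{F}}
\newcommand{\mH}{\mathcal{H}}
\newcommand{\mN}{\mathcal{N}}
\newcommand{\Gq}{\mathbf{G}_q}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title{Ramanujan bigraphs and theta functions}
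\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Evra, Feigon, Maurischat and Parzanchevski constructed $(p^3+1,p+1)$-regular
Cayley bigraphs of $PSL_3(\F_q)$ and $PSU_3(\F_q)$. Their main theorem says that
these miss the Ramanujan property by one pair of eigenvalues of small
multiplicity, have Ramanujan Schreier quotients, and have large girth and bounded
cutoff. We give a short proof of the whole theorem. The exceptional
eigenfunctions are theta functions, so their existence, their number and their
absence from the Schreier quotients can be read off from the Weil representation.
No mass formula, root number, endoscopic character identity or computer
calculation is needed.
\end{abstract}

\maketitle

\section{Introduction}

Following \cite{LPS}, a finite regular graph is called \emph{Ramanujan} if its
nontrivial eigenvalues lie in the spectrum of its covering tree. For biregular
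bipartite graphs, or \emph{bigraphs}, it matters which operator is tested. Evra,
Feigon, Maurischat and Parzanchevski \cite{EFMP} found explicit bigraphs which
pass the test for the adjacency operator and fail it for the non-backtracking
one, and which have quotients passing every test. The purpose of this paper is to
give a simpler proof of their theorem.

\subsection{The bigraphs and the main theorem}

Fix primes $p\equiv2\pmod3$ and $q\notin\{3,p\}$. Let $\T$ be the tree whose
\emph{left} vertices have degree $p^3+1$ and whose \emph{right} vertices have
degree $p+1$. We write $A$ for the adjacency operator, and $B$ for the
non-backtracking operator on directed edges. On square-summable functions on the
left vertices of $\T$, the spectrum of $A^2$ is
\[
J=[p(p-1)^2,\,p(p+1)^2],
\]
and $\Spec A_\T=\{0\}\cup\pm\sqrt J$ \cite{GM}. The spectral radius of $B_\T$ is
$p$ \cite{AFH}.

An operator of finite range on functions on vertices and (directed) edges of $\T$
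is \emph{geometric} if it commutes with $\Aut\T$. Its eigenvalues on functions
constant on $\Aut\T$-orbits are \emph{trivial}. A finite quotient of $\T$ is
\emph{Ramanujan} if the nontrivial eigenvalues of every geometric operator lie in
the spectrum of that operator on $\T$. It is \emph{adj-Ramanujan} if this holds
for $A$.

Let $\omega=e^{2\pi i/3}$. Let $S_p$ be the set of non-scalar
$s\in M_3(\Z[\omega])$ with $s^*s=p^2I$ whose diagonal entries are $1$ modulo
$3$. The relation $p\mid s^*s'$ divides $S_p$ into classes $S_p^i$,
$1\le i\le p^3+1$, and we write $i(s)$ for the index of the class of $s$.
Reduction modulo $q$ maps $S_p$ to a group $\Gq$, acting on a set $Y_q$, where
\[
(\Gq,Y_q)=\begin{cases}
\big(PSL_3(\F_q),\ \mathbb P^2(\F_q)\big)&q\equiv1\pmod3,\\
\big(PSU_3(\F_q),\ \{v\in\mathbb P^2(\F_{q^2}):v^*v=0\}\big)&q\equiv2\pmod3.
\end{cases}
\]
The \emph{Cayley bigraph} $X$ has left side $\Gq$, and an edge $(g,i)$ at $g$ for
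each $i$. The other edges at the right end of $(g,i)$ are the $(gs,i(s^*))$ with
$s\in S_p^i$. (Section \ref{sec:lattice} shows that all this is well defined.)
The \emph{Schreier bigraph} on $Y_q$ is $Y=H\backslash X$, where $H$ is the
stabilizer of a point of $Y_q$. As in \cite{EFMP} it is weighted, so that
operators on $Y$ are operators on $H$-invariant functions on $X$.

Let $N=(p^3+1)|\Gq|$ be the number of edges of $X$. Let $t_\varepsilon$ be the
first even time at which the non-backtracking random walk from every
left-to-right edge is at total variation distance less than $\varepsilon$ from
the uniform distribution on these edges.

\begin{thm}[cf.\ {\cite[\S8.1]{EFMP}}]\label{thm:main}
Let $0<\varepsilon<\min(1,p^{3/2}/6)$ and
$t^*=\frac12\log_pN+2\log_p\frac1\varepsilon+3$.
\begin{enumerate}
\item $X$ is a connected adj-Ramanujan $(p^3+1,p+1)$-regular bigraph. Its left
side has size $|\Gq|=\frac13q^3(q^2-1)(q^3\mp1)$ for $q\equiv\pm1\pmod3$.
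\item $X$ is not Ramanujan: $\pm ip^{3/2}\in\Spec B_X$.
\item The eigenvalues $\pm ip^{3/2}$ each have multiplicity at most
$14q^3\le24|\Gq|^{3/8}$. All other nontrivial eigenvalues of $B_X$ lie in
$\Spec B_\T$.
\item $Y$ is Ramanujan.
\item The girth of $X$ is at least $2\log_p(3q^2/4)$, which exceeds $2\log_pq$.
\item $t_{1-\varepsilon}>\frac12\log_pN-\frac12\log_p\frac1\varepsilon$ and
$t_\varepsilon<t^*$.\footnote{In \cite{EFMP} these bounds are joined by
$t_{1-\varepsilon}<t_\varepsilon$. This has to be read as the trivial inequality
$t_{1-\varepsilon}\le t_\varepsilon$ for $\varepsilon\le\frac12$.}
\item For every integer $m\ge t^*$, each directed edge reaches at least
$(1-\varepsilon)N$ directed edges in exactly $m$ non-backtracking steps. It
reaches every directed edge in at most $\log_pN+10$ such steps.
\end{enumerate}
\end{thm}

This is slightly more than is proved in \cite{EFMP}. There the exponent in (3) is
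$3/8+o(1)$, the girth bound is $2\log_pq$, and the arguments for (6) and (7)
take $q$ large.

\subsection{Number theory}

The proof in \cite{EFMP} is the only earlier one we know. It treats the
exceptional spectrum one A-packet at a time. For (2) it computes root numbers of
Hecke characters, applies Rogawski's multiplicity formula, and finds the levels
of Langlands quotients from intertwining integrals; the case $q=2$ rests on the
computed spectrum of one graph. For (3) it adapts Marshall's argument \cite{Mar},
which uses endoscopic character identities and Ferrari's transfer theorem. The
link with graphs is a classification of the Iwahori-spherical representations.

We use none of this. We show that the kernel of $A$ on the left side is spanned
by theta functions. Then (2) is the non-vanishing of one classical theta
constant, and (3) holds because the Weil representation over $\F_q$ has dimension
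$q^3$. For $q\equiv2\pmod3$, part (4) holds because that representation has no
room for the Steinberg representation.

Three deep general theorems are quoted; they are stated in Section
\ref{sec:global}. Two of them, Rogawski's base change and the Ramanujan bound for
$GL_n$, are used in \cite{EFMP} too. The third is not: it is the criterion that a
pole of the standard $L$-function forces a nonzero theta lift. None of the three
says whether a non-tempered form of a given level exists, or how many there are.

Theta series have long been used to produce non-tempered forms \cite{Kaz,HPS}.
Gelbart and Rogawski \cite{GR} identified the A-packets of quasi-split $U(3)$
with theta lifts from $U(1)$, and Moen \cite{Moen} studied the local lifts at odd
primes. Cossutta and Marshall \cite{CM} used theta lifts to bound multiplicities
in towers. Our contribution is a direct determination of levels, including the
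primes $2$ and $3$, by two short lemmas.

\subsection{Summary of the proof}

Section \ref{sec:spectral} reduces all spectral questions to the operator $A^2$
on the left side, by Jordan's decomposition of a pair of projections. The blocks
are the Hecke modules of \cite{Has,BaCi,Kam}.

Section \ref{sec:comb} proves cutoff. Starting from the girth is an idea of
Nestoridi and Sarnak \cite{NS}, and absorbing the exceptional spectrum by density
is as in \cite{GK,EFMP}. We pass from short times to long ones by a reflection
inequality.

Section \ref{sec:lattice} identifies $X$ with an arithmetic quotient. It follows
\cite{EFMP}, with Hermite's reduction in place of the mass formula. The girth
bound uses the familiar congruence for traces modulo $q^2$ (cf.\ \cite{SX}).

Sections \ref{sec:local} and \ref{sec:global} treat theta functions, locally and
globally, and Section \ref{sec:proof} collects the results.

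\section{Spectral Analysis}\label{sec:spectral}

In this section $Z$ is a finite connected $(p^3+1,p+1)$-regular bigraph, or the
weighted quotient of one by a group of automorphisms. On functions on undirected
edges, let $P$ and $Q$ be the orthogonal projections which average over the edges
with the same left end and the same right end, respectively. Put
\[
\tau=(p^3+1)P-1,\qquad\sigma=(p+1)Q-1.
\]
Functions on left and right vertices are identified with $\im P$ and $\im Q$, and
$A^2=(p^3+1)(p+1)PQP$ on $\im P$. Functions on directed edges form two copies of
the edge space, and
$B=\left(\begin{smallmatrix}0&\sigma\\\tau&0\end{smallmatrix}\right)$. Let
$\mE_Z$ be the dimension of the kernel of $A$ on functions on left vertices.

\begin{prop}\label{prop:blocks}
Assume that the nontrivial eigenvalues of $A^2$ on the left side of $Z$ lie in
$J\cup\{0\}$. Then the edge space is an orthogonal sum of the following blocks,
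each invariant under $\sigma$ and $\tau$:
\begin{enumerate}[label=(\alph*)]
\item the constants;
\item planes on which $p^{-2}\sigma\tau$ has determinant $1$ and trace in $[-2,2]$;
\item lines on which $\tau=-1$ and $\sigma\in\{p,-1\}$;
\item $\mE_Z$ lines on which $\tau=p^3$ and $\sigma=-1$.
\end{enumerate}
Geometric operators respect this decomposition, and their eigenvalues coming from
(b) and (c) lie in their spectrum on $\T$. In particular $Z$ is Ramanujan if
$\mE_Z=0$. The nontrivial eigenvalues of $B_Z$ outside $\Spec B_\T$ are
$\pm ip^{3/2}$, each with multiplicity $\mE_Z$.
\end{prop}

\begin{proof}
Let $f$ run over an orthogonal basis of $\im P$ with $A^2f=\lambda f$. The spans
of $\{f,Qf\}$ are invariant and mutually orthogonal. The constant function gives
(a). If $\lambda=0$ then $Qf=0$, which gives (d). If $\lambda\in J$, the span is
a plane on which $P$ and $Q$ have rank one. There $\sigma\tau$ has determinant
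$p^4$ and trace $\lambda-p^3-p\in[-2p^2,2p^2]$. On the orthogonal complement of
all these spans $P=0$, and diagonalizing $Q$ gives (c).

The group $\Aut\T$ is transitive on geodesics of a given length starting on a
given side. So a geometric operator on edges is a combination of alternating
words in $\sigma,\tau$, and a general one is a matrix of polynomials in $P,Q$. It
therefore suffices to reproduce (b) and (c), at least approximately, on $\T$.

For (b), take approximate $\lambda$-eigenfunctions $f_j$ of $A^2$ on the left
side of $\T$, with $\|f_j\|=\|f\|$. The maps $f\mapsto f_j$, $Qf\mapsto Qf_j$ are
asymptotically isometric and asymptotically commute with $P$ and $Q$. So they
carry eigenvectors of a geometric operator to approximate eigenvectors.

For (c), give a base edge the value $1$. Moving outward, multiply by $-p^{-3}$ at
each left vertex, and by $1$ (if $\sigma=p$) or $-1/p$ (if $\sigma=-1$) at each
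right vertex. This is a square-summable function with the required eigenvalues.

Finally, each line (d) gives $B$ the eigenvalues $\pm ip^{3/2}$, whose absolute
value exceeds $p$.
\end{proof}

\section{Combinatorics}\label{sec:comb}

In this section we deduce cutoff and the diameter bound from girth and density.

\begin{prop}\label{prop:cutoff}
Assume that $X$ satisfies the hypothesis of Proposition \ref{prop:blocks}. Let
$2n$ be its girth and $r=\lceil n/2\rceil$. If
\begin{equation}\label{eq:hyp}
\mE_X\le2\sqrt N,\qquad N\le p^{8r+4},\qquad p^r\ge5,
\end{equation}
then parts (6) and (7) of Theorem \ref{thm:main} hold.
\end{prop}

Start the walk at a directed edge $e$ of either orientation. Let $\mu_t$ be its
law after $2t$ steps, viewed on undirected edges, and let $\mathbf u=1/N$. Put
\[
D_t=\sqrt N\,\|\mu_t-\mathbf u\|_2,\qquad x_t=p^t/N^{1/4}.
\]

\begin{lem}\label{lem:L2}
Under these assumptions,
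\begin{equation}\label{eq:L2}
x_t^2D_t^2\le\max\left\{2p+3,\ \ 2+\frac{1+(3\sqrt p+2)^2}{x_t^2}\right\}.
\end{equation}
\end{lem}

\begin{proof}
We have $\mu_t=p^{-2t}U^t1_e$, where $U$ is $p^{-2}\sigma\tau$ or
$p^{-2}\tau\sigma$. Let $y$ be the projection of $1_e$ to the blocks (b), and put
$u_j=\|U^jy\|$ for $j\in\Z$. The squared norm of the projection of $1_e$ to the
blocks (d) depends only on the left end of $e$. As $\Gq$ is transitive on left
vertices, it equals $\mE_X/N$. Hence
\begin{equation}\label{eq:split}
D_t^2\le Np^{-4t}(u_t^2+1)+\mE_Xp^{-2t}\le x_t^{-4}(u_t^2+1)+2x_t^{-2}.
\end{equation}

Let $1\le j\le r$, and consider the walks of $2j$ steps between two given
directed edges. Either the first or the last step passes through a right vertex,
and there are at most $p$ choices for that step. It determines the walk, since
otherwise there would be a cycle of length at most $4j-4<2n$. So the entries of
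$(p^2U)^j1_e$ are at most $p$. Their sum is $p^{4j}$, whence $u_j\le\sqrt p$.
Also $u_0\le1$.

On each plane (b), $U^j+U^{-j}$ is a scalar in $[-2,2]$. This gives the
reflection inequality
\[
u_{i+j}\le2u_i+u_{i-j}\qquad(i,j\in\Z).
\]
Reflecting in $i=r$ gives $u_j\le3\sqrt p$ for $0\le j\le2r$. Reflecting in $r$
and then in $0$ gives $u_{j+2r}\le u_j+2\sqrt p+2$. Thus $u_t\le3\sqrt p+2$ for
$t\le3r$. For $t>3r$ put $m=\lceil t/r\rceil\ge4$. Then $u_t\le(2m-1)\sqrt p$,
while \eqref{eq:hyp} gives
\[
x_t\ge p^{(m-3)r}\ge5^{m-3}\ge\tfrac57(2m-1).
\]
So $u_t^2\le2px_t^2$ and $x_t\ge1$. In both cases \eqref{eq:split} gives
\eqref{eq:L2}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:cutoff}]
The support of $\mu_t$ has at most $p^{4t}$ elements, so
$\|\mu_t-\mathbf u\|_{TV}\ge1-p^{4t}/N$. This is the lower bound in (6).

If $2t\ge t^*-2$ then $x_t\ge\sqrt p/\varepsilon>\max(\sqrt p,6/p)$. The right
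side of \eqref{eq:L2} is then less than $4p$: its second entry is less than $7$
for $p=2$, and less than $18$ for $p\ge5$. Therefore
\[
\|\mu_t-\mathbf u\|_{TV}\le\tfrac12D_t<\sqrt p/x_t\le\varepsilon.
\]
As $[t^*-2,t^*)$ contains an even integer, (6) follows. The support of such a
$\mu_t$ has more than $(1-\varepsilon)N$ elements. This gives the first claim of
(7), after one arbitrary initial step if $m$ is odd.

Now let $e,e'$ be directed edges. After at most one step from $e$, we may assume
that they have the same orientation. Choose $t$ with
$\log_pN+7<2t\le\log_pN+9$, and write $t=j+k$ with $|j-k|\le1$. Then
$x_jx_k>p^{7/2}$, so $x_j^2,x_k^2>p^{5/2}$. At both times the right side of
\eqref{eq:L2} is less than $p^{7/2}$, since it is less than $10$ for $p=2$ and
less than $4p$ otherwise. Let $\mu'_k,D'_k$ refer to the walk from the reverse of
$e'$. Then
\[
N\langle\mu_j,\mu'_k\rangle\ge1-D_jD'_k>0.
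\]
So the two walks meet, and reversing the second one leads from $e$ to $e'$ in
$2t$ steps.
\end{proof}

\section{The Simply-transitive Lattice}\label{sec:lattice}

In this section we realize $X$ as an arithmetic quotient of $\T$ and bound its
girth. Let $E=\Q(\omega)$, $\mO=\Z[\omega]$ and
$\delta=\omega-\bar\omega=\sqrt{-3}$. Give $V=E^3$ the form $h(x,y)=y^*x$, and
let $L=\mO^3$. The dual of a lattice $M$ is $M^*$, and subscripts denote
completions. Let $G$ be the unitary group scheme of $L$. A superscript $1$ denotes
the subgroup of elements of determinant one.

Let $K_\ell=G(\Z_\ell)$ for $\ell\ne3$, and let $K_3$ consist of the elements of
$G(\Z_3)$ whose diagonal entries are $1$ modulo $3$. A vector of norm $1$ in
$(\mO/\delta)^3=\F_3^3$ has just one nonzero entry, so every element of $G(\Z_3)$
is monomial modulo $\delta$. Hence the elements of $K_3$ are congruent to $I$
modulo $\delta$, form a group, and have determinant $1$ modulo $3$. The group
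$G(\Z)$ consists of the monomial matrices with entries in
$\mO^\times\cong(\mO/3)^\times$. It follows that
\begin{equation}\label{eq:three}
G(\Z_3)=G(\Z)\ltimes K_3.
\end{equation}
Put $K=G(\R)\prod_\ell K_\ell$. For $m$ prime to $3$, let $K(m)$ and $K_\ell(m)$
be the subgroups of elements congruent to $I$ modulo $m$.

\begin{lem}\label{lem:class}
$G(\A)=G(\Q)K$ and $G(\Q)\cap K=\{I\}$.
\end{lem}

\begin{proof}
By \eqref{eq:three} it suffices to show that a positive definite self-dual
Hermitian $\mO$-lattice of rank $d\le3$ has an orthonormal basis. Choose a basis
which successively minimizes the squared Gram--Schmidt lengths $m_1,\dots,m_d$.
Every complex number is within $1/\sqrt3$ of $\mO$, so $m_i\le m_{i+1}+m_i/3$.
Since $m_1\cdots m_d=1$, we get $m_1\le(3/2)^{(d-1)/2}<2$. So the integer $m_1$
is $1$, the first vector splits off, and induction applies.
\end{proof}

We identify $\T$ with the Bruhat--Tits tree of $G(\Q_p)$ \cite{Tits}. Its left
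vertices are the self-dual lattices $gL_p$, $g\in G(\Q_p)$. Its right vertices
are the lattices $M$ with $pM\subset M^*\subsetneq M$. Such an $M$ is adjacent to
the $p+1$ self-dual lattices which it contains, and is their sum. By the Cartan
decomposition,
\begin{equation}\label{eq:dist}
\dist(L_p,gL_p)=2\min\{j:p^jg\text{ is integral}\}.
\end{equation}

Let $\Lambda=G(\Z[1/p])\cap K_3$. By Lemma \ref{lem:class}, it acts simply
transitively on the left vertices. Since $p$ is inert, the determinant of an
element of $\Lambda$ is a root of unity. It is $1$ modulo $3$, so
$\Lambda\subset G^1(\Q)$. By strong approximation $\Lambda$ maps onto
$G^1(\F_q)$, hence onto $\Gq=G^1(\F_q)/\langle\omega I\rangle$. Let $\Lambda(q)$
be the kernel of $\Lambda\to\Gq$.

\begin{prop}\label{prop:girth}
The group $\Lambda(q)$ acts freely on $\T$ with quotient $X$. The girth $2n$ of
$X$ satisfies $p^n\ge\frac34q^2$.
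\end{prop}

\begin{proof}
By \eqref{eq:dist}, $s\mapsto-s/p$ identifies $S_p$ with the set of elements of
$\Lambda$ which move $L_p$ by $2$. Moreover $p\mid s^*s'$ if and only if
$\dist(sL_p,s'L_p)\le2$. So the classes $S_p^i$ correspond to the edges $e_i$ at
$L_p$. The edges of $\T$ are the $\gamma e_i$ with $\gamma\in\Lambda$, and the
other edges at the right end of $\gamma e_i$ are the $\gamma se_{i(s^*)}$ with
$s\in S^i_p$. Thus $\Lambda(q)\backslash\T=X$.

Let $I\ne\gamma\in\Lambda(q)$. Multiplying it by a power of $\omega$, we obtain
$g\ne I$ in $G^1(\Z[1/p])$ with $g\equiv I\pmod{q\delta}$. This element lies in a
pro-$q$ group and in a pro-$3$ group, so it has infinite order. Vertex
stabilizers in $\Lambda$ are finite, so the action is free.

Since $\Lambda(q)$ is normal in $\Lambda$, we can choose $\gamma$ with
$\dist(L_p,\gamma L_p)=2n$. Then the trace $z$ of $g$ lies in $p^{-n}\mO$.
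Expanding $\det(I+(g-I))=1$ gives $z-3\in3q^2p^{-n}\mO$. Also
$z-\bar z=\det(g-I)\in(q\delta)^3p^{-n}\mO$. If $z\ne\bar z$, then
$3\sqrt3\,q^3p^{-n}\le|z-\bar z|\le6$. If $z=\bar z$, then $1$ is an eigenvalue
of $g$, so $-1\le z<3$ and $3q^2p^{-n}\le4$. In both cases $p^n\ge\frac34q^2$.
\end{proof}

\section{Local Representation Theory}\label{sec:local}

In this section we find the fixed vectors of some compact groups in the Weil
representation.

\subsection{The Weil representation}

Let $\psi$ be the character of $\A/\Q$ with $\psi_\infty(x)=e^{2\pi ix}$, so that
$\ker\psi_\ell=\Z_\ell$. Write $\Tr=\Tr_{E/\Q}$, and give $V$ the symplectic form
$\langle x,y\rangle=\Tr(h(x,y)/\delta)$. Note that
$\Tr(z\mO_\ell/\delta)\subset\Z_\ell$ if and only if $z\in\mO_\ell$.

Throughout, $a$ is a squarefree integer prime to $3$. Let
$\Omega(a)=\bigotimes'_v\Omega_v$ be the Schr\"odinger representation of the
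adelic Heisenberg group of $a\langle\,,\rangle$, on Schwartz functions on $\A^3$.
Let $\Theta(\phi)=\sum_{\xi\in\Q^3}\phi(\xi)$. The metaplectic cover splits over
$G$, so $G(\A)$ acts on $\Omega(a)$, and the splitting can be chosen so that
$\Theta$ is $G(\Q)$-invariant \cite{Weil,GR,Kud}. Two such choices differ by a
character of $G(\Q)\backslash G(\A)$, and these characters are trivial on
$G^1(\A)$.

Let $T_x$ be the usual Heisenberg operator of $x$, multiplied by
$\psi(\frac a2h(x,x))$. This factor removes all denominators $2$. With
$\beta(x,y)=-\Tr(\omega h(x,y)/\delta)$ we have
\begin{equation}\label{eq:heis}
T_xT_y=\psi(a\beta(x,y))\,T_{x+y}=\psi(a\langle x,y\rangle)\,T_yT_x,
\qquad gT_xg^{-1}=T_{gx}.
\end{equation}
We use the standard models \cite{Weil}, \cite[Ch.~2]{MVW}, in the following form.
\begin{enumerate}[label=(W\arabic*)]
\item Let $M\subset V_\ell$ be a lattice with $a\,h(M,M)\subset\mO_\ell$. Then
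$x\mapsto T_x$ is a representation of $M$. Its fixed space $\Omega_\ell^M$ has
dimension $[a^{-1}M^*:M]^{1/2}$, and is irreducible under the $T_x$ with
$x\in a^{-1}M^*$. For $M=L_\ell$ we write $\Omega_\ell^L$. It has dimension $1$
if $\ell\nmid a$, and $\ell^3$ if $\ell\mid a$.
\item Let $\ell$ be non-split and $e\in V_\ell$ a nonzero isotropic vector. The
mixed model realizes $\Omega_\ell$ on vector-valued functions of $w\in E_\ell$.
There $T_{ye}$ is multiplication by $\psi(\Tr(yw/\delta))$ for $y\in E_\ell$, and
the transvection
\[
u_{e,c}\colon x\mapsto x+ca\delta\,h(x,e)\,e\qquad(c\in\Q_\ell)
\]
is multiplication by $\psi(cw\bar w)$.
\item If $\ell$ splits, then $G(\Q_\ell)=GL_3(\Q_\ell)$. Up to a character of the
determinant, $\Omega_\ell$ is its linear action on Schwartz functions on
$\Q_\ell^3$.
\item The $G^1(\R)$-fixed vectors of $\Omega_\infty$ form a line, spanned by a
Gaussian. (They are the constants in the Fock model.)
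\end{enumerate}

\subsection{Fixed vectors}

\begin{prop}\label{prop:local}\leavevmode
\begin{enumerate}[label=(\roman*)]
\item If $p\nmid a$, the stabilizer in $G^1(\Q_p)$ of a right vertex fixes no
nonzero vector of $\Omega_p$.
\item Let $\ell$ be inert. The vectors fixed by $K^1_\ell(\ell)$ lie in
$\Omega_\ell^L$. If $\ell\mid a$, no nonzero vector is fixed by the preimage in
$K_\ell^1$ of a Borel subgroup of $G^1(\F_\ell)$.
\item The $K_3^1$-fixed vectors of $\Omega_3$ form a space of dimension at most $7$.
\end{enumerate}
\end{prop}

The proof rests on two lemmas. The first says that invariance under unitary
matrices forces invariance under Heisenberg translations, and the second goes the
other way.

\begin{lem}\label{lem:trans}
Let $\ell$ be non-split, and $M\subset V_\ell$ a lattice spanned by isotropic
vectors. Suppose that $0\ne\phi\in\Omega_\ell$ is fixed by $u_{e,c}$ for all
isotropic $e\in M$ and all $c\in\ell\Z_\ell$. Then $3a\,h(M,M)\subset\mO_\ell$
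and $\phi\in\Omega_\ell^{\delta M}$.
\end{lem}

\begin{proof}
In the model (W2), $\phi$ is supported where $\ell w\bar w\in\Z_\ell$. There
$\delta w\in\mO_\ell$: this is clear for $\ell=3$, and for inert $\ell$ it holds
because norms have even valuation. So $\phi$ is fixed by $T_x$ for
$x\in\delta\mO_\ell e$. These $x$ generate $\delta M$ as $e$ varies. The
commutators of the $T_x$ are scalars fixing $\phi$, so
$a\langle\delta M,\delta M\rangle\subset\Z_\ell$. This is the first claim, and
the second then follows from \eqref{eq:heis}.
\end{proof}

The lattice $L_\ell$ is spanned by isotropic vectors. For $\ell=3$ take
$(\sqrt{-2},\pm1,\pm1)$, where $\sqrt{-2}\in\Z_3$. For inert $\ell$ take the
permutations of $(1,z,0)$ and $(1,\omega z,0)$, where $z\bar z=-1$. It follows
that every vertex of $\T$ is spanned by isotropic vectors as well.

\begin{lem}\label{lem:fixed}
For every prime $\ell$, the group $K_\ell^1(a)$ acts trivially on $\Omega_\ell^L$.
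\end{lem}

\begin{proof}
For $k\in K_\ell(a)$ and $x\in a^{-1}L_\ell$ we have $kx-x\in L_\ell$, so
$T_{kx}=T_x$ on $\Omega_\ell^L$ by \eqref{eq:heis}. By Schur's lemma $K_\ell(a)$
acts there by a character $\eta$. As $G(\Z_\ell)$ preserves $\Omega_\ell^L$, this
character is invariant under conjugation by $G(\Z_\ell)$.

Let $R$ be the pro-$\ell$ group $K^1_\ell(\ell)$, or $K_3^1$ if $\ell=3$. Let
$\Delta$ be the group of diagonal matrices with entries in
$\langle\omega\rangle$, or in $\{\pm1\}$ if $\ell=3$. Its order is prime to
$\ell$. By coprime action \cite[\S8.2]{KS}, $R$ is topologically generated by
$[R,\Delta]$ and the centralizer of $\Delta$, which consists of diagonal
matrices. The character $\eta$ is trivial on $[R,\Delta]$. It is trivial on the
centralizer too, since conjugation by permutations gives
$\eta(\diag(x,y,z))=\eta(\diag(xyz,1,1))$. So $\eta|_R=1$, which is the claim if
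$\ell\mid3a$. Otherwise $\eta$ is a character of $G(\Z_\ell)$, and it remains to
recall that $G^1(\F_\ell)$ is the commutator subgroup of $G(\F_\ell)$, even for
$\ell=2$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:local}]
(i) A right vertex $M$ has $p\,h(M,M)\subset\mO_p$, so the transvections of Lemma
\ref{lem:trans} stabilize it. But $3a\,h(M,M)\not\subset\mO_p$.

(ii) The first claim is Lemma \ref{lem:trans} for $M=L_\ell$. Let $\ell\mid a$.
For $M=\ell^{-1}L_\ell$ the transvections lie in $K_\ell^1$ and
$3a\,h(M,M)\not\subset\mO_\ell$, so $K^1_\ell$ fixes no nonzero vector. Now
$G^1(\F_\ell)$ is doubly transitive on its $\ell^3+1$ Borel subgroups. The
permutation representation is thus $\mathbf 1\oplus\mathrm{St}$, with
$\mathrm{St}$ irreducible of dimension $\ell^3$. A nonzero Borel-fixed vector
would therefore generate a copy of $\mathrm{St}$, filling all of
$\Omega_\ell^L$. The scalar matrix $\omega I$ acts trivially on $\mathrm{St}$.
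So $T_{\omega x}=T_x$ on $\Omega_\ell^L$, and $T_{(\omega-1)x}$ is a scalar
there, for all $x\in\ell^{-1}L_\ell$. As $\omega-1\in\mO_\ell^\times$, this
contradicts the irreducibility in (W1).

(iii) By Lemma \ref{lem:trans} the fixed vectors lie in $\Omega_3^{\delta L}$,
which has dimension $27$. Let $\phi_0$ span $\Omega_3^L$, and let $y$ run over
representatives of $L/\delta L=\F_3^3$. The vectors $T_{y/\delta}\phi_0$ form a
basis of $\Omega_3^{\delta L}$, since the $T_x$ with $x\in L_3$ act on them by
distinct characters trivial on $\delta L_3$. An element $k=I+\delta C$ of $K_3^1$
fixes $\phi_0$ by Lemma \ref{lem:fixed}. So it multiplies $T_{y/\delta}\phi_0$ by
\[
\psi\big(-a\beta(y/\delta,Cy)\big)=\psi\big(-\tfrac a3\Tr(\omega h(y,Cy))\big),
\]
which is $1$ only if $\delta\mid h(y,Cy)$. Let $k$ act by
$\frac12\left(\begin{smallmatrix}-1&\delta\\\delta&-1\end{smallmatrix}\right)$ on
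two coordinates $i,j$ and fix the third. Then $k\in K_3^1$ and
$h(y,Cy)\equiv y_iy_j\pmod\delta$. So only the seven $y\in\F_3^3$ with at most
one nonzero entry can occur in a fixed vector.
\end{proof}

\section{Automorphic Forms}\label{sec:global}

In this section we describe the kernel of $A$ by theta functions, and then count
them.

\subsection{Statement of the results}

Let $\mF$ be the space of functions on $G^1(\F_q)$. We view $f\in\mF$ as the
function $\gamma L_p\mapsto f(\gamma\bmod q)$, $\gamma\in\Lambda$, on the left
vertices of $\T$. The functions on the left side of $X$ are the elements of $\mF$
invariant under $\omega I$.

For a function $F$ on $G(\Q)\backslash G(\A)/K^1(q)$, put $F^\flat(gL_p)=F(g)$
for $g\in G^1(\Q_p)$. For $\gamma\in\Lambda$, with image $\gamma_v$ in $G(\Q_v)$,
we have
\[
F^\flat(\gamma L_p)=F(\gamma^{-1}\gamma_p)=F(\gamma_q^{-1}).
\]
So $F^\flat\in\mF$. If $\phi\in\Omega(a)$ is fixed by $K^1(q)$, then
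$F(g)=\Theta(g\phi)$ gives the \emph{theta function}
\[
\theta_\phi=F^\flat\in\mF,\qquad
\theta_\phi(k\bmod q)=\Theta(k^{-1}\phi)\quad(k\in K_q^1).
\]
Let $\mN$ be the set of squarefree integers, of either sign, all of whose prime
factors are inert. It represents $\Q^\times$ modulo norms from $E$.

\begin{thm}\label{thm:kernel}
The kernel of $A$ on $\mF$ is spanned by the $\theta_\phi$ with $a\in\mN$. On the
orthogonal complement of this kernel and of the constants, the eigenvalues of
$A^2$ lie in $J$.
\end{thm}

\begin{prop}\label{prop:count}
$1\le\mE_X\le14q^3$ and $\mE_Y=0$.
\end{prop}

We quote three results. Let $\pi\subset L^2(G(\Q)\backslash G(\A))$ be
irreducible of dimension greater than one. It is cuspidal, since $G$ is
anisotropic.
\begin{enumerate}[label=(A\arabic*)]
\item \cite[Ch.~13--14]{Rog}; see also \cite[\S3.2]{BeCh}. The representation
$\pi$ has a base change $\Pi$ to $GL_3(\A_E)$, compatible with Satake parameters
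at every $\ell\ne3$ where $\pi_\ell$ is spherical. One of the following holds.
 \begin{enumerate}[label=(\alph*)]
 \item $\Pi$ is an isobaric sum of cuspidal representations, each of which is
 conjugate self-dual and cohomological up to a unitary twist.
 \item $\Pi=\chi|\cdot|^{1/2}\boxplus\chi|\cdot|^{-1/2}\boxplus\chi'$, where
 $\chi,\chi'$ are unitary Hecke characters and $\chi|_{\A^\times}$ is the
 quadratic character of $E$.
 \end{enumerate}
\item \cite{Shin}, \cite[Thm.~1.2]{Car}. A cuspidal, conjugate self-dual,
cohomological representation of $GL_m(\A_E)$ is tempered at every finite place.
\item \cite[Thm.~3.3]{JW}, as restated in \cite[Thm.~2.3(1)]{Wu}. Let
$\chi|_{\A^\times}$ be the quadratic character of $E$. If the partial
$L$-function $L^S(s,\Pi\otimes\chi^{-1})$ has a pole at $s=3/2$, then $\pi$ has a
nonzero theta lift to a unitary group in one variable. In other words, $\pi$ is
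not orthogonal to all the functions
\begin{equation}\label{eq:twisted}
g\mapsto\nu(g)\Theta(g\phi),\qquad a\in\mN,\quad\phi\in\Omega(a),\quad
\nu\text{ a character of }G(\Q)\backslash G(\A).
\end{equation}
\end{enumerate}

\subsection{The kernel of the adjacency operator}

\begin{lem}\label{lem:vanish}
Every theta function satisfies $A\theta_\phi=0$. If $\phi$ is fixed by all of
$K^1$, then $\Theta(g\phi)=0$ for all $g\in G(\A)$.
\end{lem}

\begin{proof}
If $p\mid a$ then $\phi=0$, by Proposition \ref{prop:local}(ii). Otherwise let
$g_0L_p,\dots,g_pL_p$ be the neighbors of a right vertex $M$, with
$g_i\in G^1(\Q_p)$. Then $A\theta_\phi(M)=\Theta(\sum_ig_i\phi)$. The stabilizer
of $M$ in $G^1(\Q_p)$ permutes the vectors $g_i\phi$, so their sum is zero by
Proposition \ref{prop:local}(i).

If $\phi$ is fixed by $K^1$, then $\theta_\phi$ is a constant killed by $A$, so
$\Theta(\phi)=0$. The same applies to $k\phi$ for every $k\in K$, and
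$G(\A)=G(\Q)K$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:kernel}]
Let $\mH\subset L^2(G(\Q)\backslash G(\A))$ be the closed span of the characters
and the functions \eqref{eq:twisted}. It is $G(\A)$-invariant. In case (b) of
(A1),
\[
L^S(s,\Pi\otimes\chi^{-1})
=\zeta_E^S(s-\tfrac12)\,\zeta_E^S(s+\tfrac12)\,L^S(s,\chi'\chi^{-1})
\]
has a pole at $s=3/2$. By (A3), every irreducible $\pi\subset\mH^\perp$ is
therefore in case (a). If $\pi_p$ is spherical, it is tempered by (A2), hence
weakly contained in $L^2(G(\Q_p))$ \cite{CHH}. So the Hecke operator $A^2$ acts
on its spherical vector by a number in $J$.

By Lemma \ref{lem:class}, $G(\Q)\backslash G(\A)/K(q)=G(\F_q)$. So every
$f\in\mF$ is $F^\flat$ for some $K(q)$-invariant $F$. Write $F=F_1+F_2$ with
$F_1\in\mH$ and $F_2\in\mH^\perp$. We have just seen that $F_2^\flat$ is a sum of
eigenfunctions of $A^2$ with eigenvalues in $J$. The finite-dimensional space
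$\mH^{K(q)}$ is spanned by the $K(q)$-averages of the generators of $\mH$. The
average of \eqref{eq:twisted} has the same form, with $\phi$ fixed by $K^1(q)$.
Hence $F_1^\flat$ is a constant plus a sum of theta functions. Since $0\notin J$,
Lemma \ref{lem:vanish} completes the proof.
\end{proof}

\subsection{Counting theta functions}

\begin{proof}[Proof of Proposition \ref{prop:count}]
\emph{The upper bound.} Let $a\in\mN$. By Proposition \ref{prop:local}(ii),
$\Omega(a)$ has no $K^1(q)$-fixed vectors unless $a\mid q$. If $q$ is inert and
$a=\pm1$, these vectors are $K^1$-fixed, by the same proposition and Lemma
\ref{lem:fixed}. They give $\theta_\phi=0$ by Lemma \ref{lem:vanish}. This leaves
$a=\pm q$ for inert $q$, and $a=\pm1$ for split $q$.

At a non-split place $v$, let $\Phi_v\subset\Omega_v$ be the space of vectors
fixed by the local factor of $K^1(q)$. At a split prime $\ell$, let $\Phi_\ell$
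be the space of functions on $\Z_\ell^3/q\Z_\ell^3$, extended by zero to
$\Q_\ell^3$. The orbits of $K^1_\ell(q)$ on primitive vectors are their classes
modulo $q\Z_\ell^3$. So by (W3) the local fixed space is spanned by the dilates
of $\Phi_\ell$ by powers of $\ell$.

Write $\ell=\varpi\bar\varpi$. The scalar $z=\varpi/\bar\varpi\in G(\Q)$ dilates
$\Phi_\ell$ by $\ell^{\pm1}$, preserves all other $\Phi_v$, and satisfies
$\theta_{z\phi}=\theta_\phi$. Hence all theta functions come from
$\bigotimes_v\Phi_v$. By Proposition \ref{prop:local} and (W4), we have
$\dim\Phi_3\le7$, $\dim\Phi_q\le q^3$, and $\dim\Phi_v\le1$ elsewhere. There are
two values of $a$, so $\mE_X\le14q^3$.

\smallskip
\emph{The Schreier bigraph.} The map $\phi\mapsto\theta_\phi$ is
$K_q^1$-equivariant. So the $H$-invariant part of the kernel comes from vectors
$\phi\in\bigotimes_v\Phi_v$ fixed by the preimage of $H$ in $K_q^1$. If $q$ is
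inert, then $H$ is a Borel subgroup and $q\mid a$, so $\phi=0$ by Proposition
\ref{prop:local}(ii). If $q$ splits, the invariant functions on $\F_q^3$ are
spanned by indicators of subspaces, which are indicators of lattices in $\Q_q^3$.
So $\phi$ is a sum of $G(\Q_q)$-translates of $K^1$-fixed vectors, and
$\theta_\phi=0$ by Lemma \ref{lem:vanish}. Thus $\mE_Y=0$.

\smallskip
\emph{The lower bound.} Take $a=q$, whether $q$ is split or inert, and use the
polarization $V=\Q^3\oplus\omega\Q^3$. For $x\in\A^3$,
\[
T_x\phi(\xi)=\psi(\tfrac q2x\cdot x)\,\phi(\xi+x),\qquad
T_{\omega x}\phi(\xi)=\psi(\tfrac q2x\cdot x-qx\cdot\xi)\,\phi(\xi),
\]
and the Gaussian of (W4) is $\phi_\infty(\xi)=e^{-\pi iq\bar\omega\,\xi\cdot\xi}$.
Put $\xi_0=1/(2q)$ for odd $q$, and $\xi_0=0$ for $q=2$. Let $\varphi$ be the
function on the finite adeles which is supported on $\xi_0+\widehat\Z$ and has
$\varphi(\xi_0+m)=(-1)^{qm}$. The formulas show that $\varphi^{\otimes3}$ is
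fixed by $T_x$ and $T_{\omega x}$ for $x\in\widehat\Z^3$, so it lies in
$\bigotimes_\ell\Omega_\ell^L$. By Lemma \ref{lem:fixed},
$\phi=\phi_\infty\otimes\varphi^{\otimes3}$ is fixed by $K^1(q)$. We have
\[
\theta_\phi(I)=\Big(\sum_{m\in\Z}(-1)^{qm}e^{-\pi iq\bar\omega(m+\xi_0)^2}\Big)^3.
\]
The ratio of the $m$-th term to the $0$-th has absolute value
$e^{-\frac{\pi\sqrt3}2(qm^2+2q\xi_0m)}\le e^{-2|m|}$. As
$\sum_{m\ne0}e^{-2|m|}<1$, we get $\theta_\phi\ne0$.

It remains to see that $\theta_\phi$ descends to $X$. The matrix $\omega I$ is
the commutator of $\diag(1,\omega,\omega^2)$ and a cyclic permutation. At each
$v\ne q$ these two matrices preserve the line $\Omega_v^L$, or the line of
$\phi_\infty$, so $\omega I$ acts trivially on it. Hence
$(\omega I)_q\phi=(\omega I)\phi$. Since $\omega I$ is central and lies in
$G(\Q)$, the function $\theta_\phi$ is invariant under it. By Lemma
\ref{lem:vanish}, $\mE_X\ge1$.
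\end{proof}

\section{Proof of the Main Theorem}\label{sec:proof}

By Proposition \ref{prop:girth}, $X$ is connected and biregular, and (5) holds.
By Theorem \ref{thm:kernel}, the nontrivial eigenvalues of $A^2$ on the left
sides of $X$ and $Y$ lie in $J\cup\{0\}$. With the classical formula for $|\Gq|$,
this proves (1). That formula gives $q^8/4\le|\Gq|\le q^8/3$, so
$14q^3\le24|\Gq|^{3/8}$. Parts (2), (3) and (4) now follow from Propositions
\ref{prop:blocks} and \ref{prop:count}.

For (6) and (7) we check \eqref{eq:hyp}. If $p=2$ then $q\ge5$, so in all cases
$q\sqrt{p^3+1}\ge15$. Hence
\[
\mE_X\le14q^3<q^4\sqrt{p^3+1}\le2\sqrt N.
\]
From $q^2\le\frac43p^n$ we get
\[
N\le\tfrac98p^3\cdot\tfrac13\big(\tfrac43\big)^4p^{4n}<p^{4n+4}\le p^{8r+4}.
\]
Finally, $p^r\ge5$ is clear for $p\ge5$. For $p=2$ we have $2^n\ge75/4$, so
$n\ge5$ and $r\ge3$. Proposition \ref{prop:cutoff} completes the proof. \qed

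\end{document}
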